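\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
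\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[A surface with $K^2=7$ and finite fundamental group]
{A surface with $p_g=0$, $K^2=7$ and finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

The first minimal surfaces of general type with $p_g=0$ and $K^2=7$ were
found by M.~Inoue in 1994 (\cite{inoue}). Two further families are due to
Y.~Chen (\cite{chen}) and to Y.~Chen and Y.~Shin (\cite{chenshin}). Inoue's
surfaces have infinite fundamental group (\cite{bcinoue}), and to our
knowledge no surface with these invariants has been shown to have a finite
one.

In their survey \cite[Section 2]{survey}, Bauer, Catanese and Pignatelli
asked whether the fundamental group of a surface of general type with $p_g=0$
has to be infinite as soon as $K^2\geq 7$. Very recently Borisov and Rito
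(\cite{br}) and Szab\'o (\cite{szabo}) showed, with the help of computer
calculations, that this fails for $K^2=8$. Szab\'o also obtained simply
connected surfaces with $K^2=5$ and $6$. As the following table shows (see
\cite{survey} for the classical entries), exactly one value of $K^2$ was left
undecided.

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
$K^2$ & examples with $p_g=0$ and finite $\pi_1$\\
\hline\hline
$1$, $2$ & Godeaux surfaces, Campedelli surfaces\\
\hline
$3$, $4$, $5$ & Burniat surfaces\\
\hline
$6$ & product-quotient surfaces \cite{bcgp}; $\pi_1=1$ \cite{szabo}\\
\hline
$7$ & none known\\
\hline
$8$ & $|\pi_1|=4000$ \cite{br}; $|\pi_1|=875$ \cite{szabo}\\
\hline
$9$ & impossible, by Yau's theorem \cite{yau}\\
\hline
\end{tabular}
\end{table}

A way to fill this gap was proposed in 2014 by D\v{z}ambi\'c and Roulleau
(\cite{dr}). Let $\HH$ be the upper half plane and let
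$X=(\HH\times\HH)/\Ga$ be a smooth quaternionic Shimura surface. Assume that
the exchange of the two factors descends to $X$; the resulting automorphism
$\sigma$ is called an \emph{involution of the second kind}. Quotients by such
involutions go back to Hirzebruch for Hilbert modular surfaces (see
\cite{vdg}) and to Granath (\cite{granath}) in the compact case.

D\v{z}ambi\'c and Roulleau showed that, if $p_g(X)=2$, then $X/\sigma$ is of
general type with $p_g=0$ and $K^2=7$. They also gave a finiteness theorem for
$\pi_1(X/\sigma)$, whose proof is written for subgroups $\Ga$ of the norm one
group of a maximal order. Their examples have $p_g(X)=5$ and $6$, and they left
the existence of an example with $p_g(X)=2$ as an open problem.

We solve this problem, and thereby settle the case $K^2=7$.

\begin{theo}\label{main}
There is a smooth quaternionic Shimura surface $X$ with $p_g(X)=2$ which has
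an involution $\sigma$ of the second kind. The quotient $S=X/\sigma$ is a
smooth surface with ample canonical divisor, with
$$p_g(S)=q(S)=0,\qquad K_S^2=7,$$
and with finite fundamental group. Moreover, $\pi_1(S)$ surjects onto the
group $\ZZ/3\times\mathfrak S_3\times(\ZZ/11\rtimes\ZZ/5)$ of order $990$.
\end{theo}

Together with the results in the table and the inequality $K^2\leq 9\chi$,
this yields:

\begin{cor}
A minimal surface of general type with $p_g=0$, $K^2=n$ and finite
fundamental group exists if and only if $1\leq n\leq 8$.
\end{cor}

The proof of theorem \ref{main} uses no computer calculation. It does not
determine $\pi_1(S)$ exactly (see conjecture \ref{conj}), and the existence of
a simply connected surface with $p_g=0$ and $K^2=7$ remains open.

The difficulty is to remove all torsion from a lattice while keeping it
symmetric in the two factors and keeping its Euler number as small as $12$.
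We work with the quaternion algebra over $\QQ(\sqrt{33})$ ramified at the two
primes over $2$, and with an Eichler order whose level is the ramified prime
over $11$. The units of norm one of this order give a surface with Euler number
$24$ and $p_g=5$. As far as we are aware this is the example with $p_g=5$ of
\cite{dr}, and we claim no novelty for it.

We then pass to all units of totally positive norm, a device familiar from
the construction of fake quadrics (\cite{shavel}, \cite{dzambic}). This halves
the Euler number, because the unit $23+4\sqrt{33}$ is totally positive and is
not a square. It creates no torsion, because this unit is congruent to $1$
modulo the prime over $11$. The finiteness of $\pi_1(S)$ will follow from
Margulis' normal subgroup theorem.

Section 1 contains the construction of the lattice and of $X$. In section 2
we compute the invariants of $S$ and prove that $K_S$ is ample. Section 3
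treats the fundamental group and completes the proof of theorem \ref{main}.
In section 4 we deduce that the bicanonical map of $S$ is birational.

We work over $\CC$, and write $e$ for the topological Euler number and
$\equiv$ for linear equivalence.

\section{A lattice over $\QQ(\sqrt{33})$ and a Shimura surface with $p_g=2$}

Let $k:=\QQ(\sqrt{33})\subset\RR$, let $R$ be its ring of integers and let
$a\mapsto\bar a$ be its nontrivial automorphism. Set
$$\theta:=6+\sqrt{33},\qquad \eps:=23+4\sqrt{33},$$
so that
\begin{equation}\label{theta}
\theta\bar\theta=3,\qquad \eps=\theta/\bar\theta=\theta^2/3 .
\end{equation}

\begin{rema}\label{field}
i) Since $33$ is congruent to $1$ modulo $8$, we have $2R=\fp\bar\fp$ with
$k_\fp=k_{\bar\fp}=\QQ_2$. The primes $3$ and $11$ ramify: $3R=\fr^2$ with
$\fr=\theta R=\bar\theta R$, and $11R=\fq^2$.

ii) Both $\fr$ and $\fq$ contain $\sqrt{33}$. Hence $\eps$ maps to $-1$ in
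$R/\fr=\FF_3$ and to $1$ in $R/\fq=\FF_{11}$.

iii) The positive units of $R$ form an infinite cyclic group. By
\eqref{theta}, $\eps$ is a totally positive unit, and it is not a square,
since $3$ is not a square in $k$. So the totally positive units are the
elements $u^2$ and $\eps u^2$ with $u\in R^\times$. By ii), \emph{all of them
are squares modulo $\fq$}.
\end{rema}

Let $Q_0$ be the quaternion algebra over $\QQ$ with basis $1,i,j,ij$, where
$$i^2=-1,\qquad j^2=3,\qquad ij=-ji .$$
It is ramified exactly at $2$ and $3$. Set $Q:=Q_0\otimes_\QQ k$, and denote
the reduced norm and trace by $\nrd$ and $\trd$. Every quadratic extension of
$\QQ_3$ splits $Q_0$, so $Q$ is a division algebra ramified exactly at $\fp$
and $\bar\fp$.

We extend $a\mapsto\bar a$ to the ring automorphism $x\mapsto\bar x$ of $Q$
which is the identity on $Q_0$, and call it the \emph{Galois involution}. The
element $J:=j/\bar\theta$ satisfies
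\begin{equation}\label{J}
J^2=\eps,\qquad iJ=-Ji,\qquad \bar J=\eps^{-1}J .
\end{equation}
A superscript $1$ on an order denotes its group of elements of reduced
norm $1$.

\begin{lemma}\label{order}
There is a maximal order $\sM\subset Q$ which contains $i$ and $J$ and is
stable under the Galois involution. Let
$$r_2\colon\sM\to\FF_4,\qquad r_3\colon\sM\to M_2(\FF_3),\qquad
r_{11}\colon\sM\to M_2(\FF_{11})$$
be its residue homomorphisms at $\fp$, $\fr$, $\fq$. Then:
\begin{itemize}
\item[i)] $r_{11}(\bar x)=r_{11}(x)$ and
$r_3(\bar x)=r_3(i)\,r_3(x)\,r_3(i)^{-1}$ for all $x\in\sM$;
\item[ii)] the map $x\mapsto(r_2(x),r_2(\bar x),r_3(x),r_{11}(x))$ is a
surjection
$$\sM^1\longrightarrow
\FF_4^\times\times\FF_4^\times\times\SL_2(\FF_3)\times\SL_2(\FF_{11}).$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose a maximal order $\sM_0\subset Q_0$ containing $i$ and $j$. We define
$\sM$ by its completions at the finite places $v$ of $k$ (cf.\
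\cite[III.5]{vigneras}):
$$\sM_v:=\sM_0\otimes_\ZZ R_v\quad(v\neq\fr),\qquad
\sM_\fr:=R_\fr\oplus R_\fr i\oplus R_\fr J\oplus R_\fr iJ .$$
For $v\nmid 6$ we have $\sM_v\cong M_2(R_v)$. For $v\mid 2$ we have
$R_v=\ZZ_2$, so $\sM_v$ is the maximal order of the division algebra $Q_v$; its
residue field is $\FF_4$. Finally $\sM_\fr\cong M_2(R_\fr)$, because $2$, $i^2$
and $J^2$ are units at $\fr$. Thus $\sM$ is maximal. It contains $i$ and $J$,
since $\bar\theta$ is a unit outside $\fr$. The Galois involution carries
$\sM_v$ onto $\sM_{\bar v}$ for every $v$ (use \eqref{J} for $v=\fr$), so it
preserves $\sM$.

i) We have $\sM/\fq\sM=\sM_0/11\sM_0$, which gives the first formula. The
$\FF_3$-algebra $\sM/\fr\sM$ is generated by $i$ and $J$. By \eqref{J} and
remark \ref{field}, the Galois involution acts on it by $i\mapsto i$,
$J\mapsto -J$, and this is conjugation by $i$.

ii) Since $Q$ splits at the real places, $\sM^1$ is dense in
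$\prod_v\sM_v^1$ by the strong approximation theorem
(\cite[III.4]{vigneras}). The four components of our map are the residue maps
at the four distinct places $\fp,\bar\fp,\fr,\fq$, so it is enough to check
surjectivity locally. At $\fr$ and $\fq$ the reduction map on $\SL_2$ is onto.
For $v\mid 2$ the group $\sM_v^1$ contains a primitive cube root of unity, and
its residue generates $\FF_4^\times$.
\end{proof}

Note that $\det r_3(x)$ and $\det r_{11}(x)$ are the residues of $\nrd(x)$
modulo $\fr$ and $\fq$.

\begin{defin}
Let $\sE\subset\sM$ be the order of those $x$ for which $r_{11}(x)$ is upper
triangular, and let $\sE^+$ be the group of units of $\sE$ with totally
positive reduced norm. We set
$$\Ga:=\sE^+/R^\times,\qquad \Ga^1:=\sE^1/\{\pm1\}\subset\Ga .$$
\end{defin}

By lemma \ref{order} i), the Galois involution preserves $\sE$ and $\sE^+$.
It therefore induces an automorphism $\ga\mapsto\bar\ga$ of $\Ga$.

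\begin{lemma}\label{index}
The group $\Ga^1$ has index $12$ in $\sM^1/\{\pm1\}$ and index $2$ in $\Ga$.
\end{lemma}

\begin{proof}
The upper triangular matrices have index $12$ in $\SL_2(\FF_{11})$, so the
first assertion follows from lemma \ref{order} ii).

The reduced norm induces a homomorphism $\Ga\to R^\times/(R^\times)^2$ with
kernel $\Ga^1$. By remark \ref{field} iii), it remains to find an element of
$\sE$ of norm $\eps$. The element $y:=\theta+J+iJ\in\sM$ has
$$\nrd(y)=\theta^2-2\eps=\eps .$$
In particular $r_{11}(y)\in\SL_2(\FF_{11})$. By lemma \ref{order} ii) there is
an $x\in\sM^1$ with $r_{11}(xy)=1$, and $xy$ is the required element.
\end{proof}

\begin{lemma}\label{torsion}
The group $\Ga$ is torsion free.
\end{lemma}

\begin{proof}
The upper left entry of $r_{11}$ is a ring homomorphism
$\alpha\colon\sE\to\FF_{11}$ extending the reduction of $R$ modulo $\fq$.

Suppose that the class of $x\in\sE^+$ has prime order $p$. Then $x\notin k$
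and $x^p\in k$. Let $x^*:=\trd(x)-x$ be the conjugate of $x$ in the quadratic
extension $k(x)$ of $k$, and set
$$\zeta:=x/x^*=x^2/\nrd(x)\in\sE .$$
Then $\zeta\neq1$ and $\zeta^p=1$. Moreover
$\zeta+\zeta^{-1}=\trd(\zeta)\in k$. Since $k$ is a quadratic field different
from $\QQ(\sqrt5)$, it follows that $p=2$ or $p=3$.

If $p=3$, then $\alpha(\zeta)$ is a root of $T^2+T+1$. This polynomial has no
root in $\FF_{11}$.

If $p=2$, then $x^2=-\nrd(x)$, whence $\alpha(x)^2=-\alpha(\nrd(x))$. By
remark \ref{field} iii), $\alpha(\nrd(x))$ is a nonzero square. So $-1$ would
be a square in $\FF_{11}$, which is false.
\end{proof}

Fix an isomorphism $Q_0\otimes_\QQ\RR\cong M_2(\RR)$. It gives an embedding
$Q\subset M_2(\RR)$, and an element $x\in Q$ of totally positive norm acts on
$\HH\times\HH$ by
$$x(z,w):=(xz,\bar xw).$$
If $x$ acts trivially on one of the two factors, then $x\in k$. Hence $\Ga$
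becomes a subgroup of $\PSL_2(\RR)\times\PSL_2(\RR)$ which meets each factor
trivially.

We shall use two known results. The first is Shimizu's volume formula,
specialized to our situation.

\begin{theo}[{\cite{shimizu}; see also \cite{shavel}, \cite[IV.1]{vigneras}}]
\label{volume}
Let $\sM$ be a maximal order in a quaternion division algebra over a real
quadratic field $k$, split at both real places. Then $\sM^1/\{\pm1\}$ is a
cocompact lattice in $\PSL_2(\RR)\times\PSL_2(\RR)$, and the orbifold Euler
number of the quotient of $\HH\times\HH$ is
$$2\,\zeta_k(-1)\prod_v(Nv-1),$$
where $v$ runs over the ramified places of the algebra and $Nv$ is the norm
of $v$.
\end{theo}

The second is the normal subgroup theorem. Recall that a lattice in
$\PSL_2(\RR)\times\PSL_2(\RR)$ is \emph{irreducible} if it is not commensurable
with a product of lattices in the two factors.

\begin{theo}[{Margulis, \cite[Chapter IV]{margulis}}]\label{nst}
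Every nontrivial normal subgroup of an irreducible lattice in
$\PSL_2(\RR)\times\PSL_2(\RR)$ has finite index.
\end{theo}

\begin{prop}\label{X}
The group $\Ga$ is an irreducible cocompact lattice, and
$X:=(\HH\times\HH)/\Ga$ is a smooth projective surface such that
\begin{itemize}
\item[i)] $K_X$ is ample, and every irreducible curve on $X$ has geometric
genus at least $2$;
\item[ii)] $e(X)=12$ and $K_X^2=24$;
\item[iii)] $q(X)=0$ and $p_g(X)=2$.
\end{itemize}
\end{prop}

\begin{proof}
By lemma \ref{index} and theorem \ref{volume}, $\Ga$ is a cocompact lattice.
It is irreducible because it meets the factors trivially, and it acts freely by
lemma \ref{torsion}.

i) The product of the Poincar\'e metrics makes $K_X$ positive. The second
assertion holds because every holomorphic map from $\PP^1$ or $\CC$ to
$\HH\times\HH$ is constant.

ii) Let $\sigma_1(n)$ be the sum of the divisors of $n$. Siegel's formula
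(\cite[I.6]{vdg}) gives
$$\zeta_k(-1)=\frac1{60}\sum_{b=\pm1,\pm3,\pm5}
\sigma_1\Bigl(\frac{33-b^2}{4}\Bigr)=\frac{2\,(15+12+3)}{60}=1 .$$
Since $N\fp=N\bar\fp=2$, the orbifold Euler number in theorem \ref{volume}
equals $2$. By lemma \ref{index} we get $e(X)=2\cdot12/2=12$.

The two factors of $\HH\times\HH$ give a splitting $T_X=T_1\oplus T_2$ with
$c_1(T_1)^2=c_1(T_2)^2=0$. Hence $K_X^2=2c_1(T_1)c_1(T_2)=2e(X)=24$.

iii) By lemma \ref{order} ii), $\Ga^1$ surjects onto $\PSL_2(\FF_3)$, so $\Ga$
is not abelian. Its commutator subgroup then has finite index by theorem
\ref{nst}, whence $q(X)=0$. Noether's formula gives $\chi(\hol_X)=3$.
\end{proof}

\section{The quotient by the involution of the second kind}

Let $s(z,w):=(w,z)$. Since
\begin{equation}\label{swap}
s\ga s=\bar\ga\qquad\text{for all }\ga\in\Ga,
\end{equation}
the map $s$ induces an involution $\sigma$ of $X$. We set
$$\tilde\Ga:=\Ga\rtimes\langle s\rangle,\qquad
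S:=X/\sigma=(\HH\times\HH)/\tilde\Ga ,$$
and denote by $f\colon X\to S$ the quotient map. In this section we prove:

\begin{theo}\label{S}
The surface $S$ is smooth, $p_g(S)=q(S)=0$, $K_S^2=7$, and $K_S$ is ample.
\end{theo}

We begin with the fixed locus of $\sigma$. The next two lemmas follow
\cite[Sections 2 and 3]{dr}; we include the short proofs.

\begin{lemma}\label{fixed}
The nontrivial elements of $\tilde\Ga$ having a fixed point are the
involutions $\ga s$ with $\ga\bar\ga=1$, and
$\Fix(\ga s)=\{(z,w)\mid z=\ga w\}$.

The fixed locus $D$ of $\sigma$ is a nonempty smooth curve. If $D'$ is a
component of $D$, of genus $g$, then $g\geq2$ and
$$K_XD'=4(g-1),\qquad (D')^2=-2(g-1).$$
\end{lemma}

\begin{proof}
As $\Ga$ acts freely, a nontrivial element with a fixed point has the form
$\ga s$. Its square $\ga\bar\ga$ lies in $\Ga$ and has a fixed point, so it is
trivial. Conversely, if $\ga\bar\ga=1$, then
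$\ga s(z,w)=(\ga w,\ga^{-1}z)$, and the fixed set is the graph $z=\ga w$.

The preimage of $D$ in $\HH\times\HH$ is the union of these graphs, and it
contains the diagonal. The fixed locus of a holomorphic involution is smooth,
so $D$ is a nonempty smooth curve.

Since $D'$ is locally a graph, both projections $T_{D'}\to T_1|_{D'}$ and
$T_{D'}\to T_2|_{D'}$ are isomorphisms. Thus $K_XD'=2(2g-2)$, and adjunction
gives $(D')^2$. Finally $g\geq2$ by proposition \ref{X}.
\end{proof}

In particular $\sigma$ has no isolated fixed points. So $S$ is smooth, and $f$
is a double cover branched on the smooth curve $\Delta:=f(D)\cong D$. There is
a divisor $L$ on $S$ with
$$\Delta\equiv2L,\qquad f^*L\equiv D,\qquad K_X\equiv f^*(K_S+L).$$

\begin{lemma}\label{numbers}
The curve $D$ is irreducible of genus $2$. We have $p_g(S)=q(S)=0$ and
$$K_S^2=7,\qquad K_SL=3,\qquad L^2=-1 .$$
\end{lemma}

\begin{proof}
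Let $t\geq1$ be the sum of the positive integers $g(D')-1$ over the components
$D'$ of $D$. By proposition \ref{X} and lemma \ref{fixed},
$$K_S^2=\tfrac12(K_X-D)^2=12-5t,\qquad
e(S)=\tfrac12\bigl(e(X)+e(D)\bigr)=6-t .$$
Since $q(S)\leq q(X)=0$, Noether's formula reads
$$1+p_g(S)=\frac{18-6t}{12}=\frac{3-t}{2}.$$
Therefore $t=1$ and $p_g(S)=0$. So $D$ is irreducible of genus $2$, and
$K_S^2=7$. Finally $L^2=\frac12D^2=-1$ and $K_SL=\frac12(K_X-D)D=3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{S}]
Only the ampleness of $K_S$ is left. As $K_S^2>0$, by the Nakai--Moishezon
criterion it suffices to exclude an irreducible curve $E\subset S$ with
$K_SE\leq0$.

The divisor $K_S+L$ is ample, since its pull back is $K_X$, and
$K_S(K_S+L)=10>0$. So $K_S$ lies in the positive cone, and the Hodge index
theorem gives $E^2<0$. By adjunction $E$ is a smooth rational curve, and
$$(a,b):=(K_SE,E^2)\in\{(-1,-1),\,(0,-2)\}.$$

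Set $m:=LE$. Since $E\neq\Delta$, the curve $f^{-1}(E)$ is a double cover of
$\PP^1$ with a branch divisor of degree $2m\geq0$. If $m\leq2$, its components
have geometric genus at most $1$, contrary to proposition \ref{X}. Hence
$m\geq3$.

On the other hand, by the index theorem the intersection matrix of $K_S$, $L$,
$E$ has nonnegative determinant:
$$0\leq\det\begin{pmatrix}7&3&a\\ 3&-1&m\\ a&m&b\end{pmatrix}
=a^2-16b+6am-7m^2 .$$
The right hand side is $17-6m-7m^2$ in the first case and $32-7m^2$ in the
second. Both are negative for $m\geq3$, a contradiction.
\end{proof}

\section{The fundamental group of the quotient}

The following result contains the remaining assertions of theorem \ref{main}.
We write $B\cong\ZZ/11\rtimes\ZZ/5$ for the upper triangular subgroup of
$\PSL_2(\FF_{11})$.

\begin{theo}\label{pi1}
The group $\pi_1(S)$ is finite, and there is a surjection
$$\Phi\colon\pi_1(S)\longrightarrow\ZZ/3\times\mathfrak S_3\times B .$$
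In particular $H_1(S,\ZZ)$ surjects onto $\ZZ/30$.
\end{theo}

Let $N\subset\Ga$ be the normal subgroup generated by the elements
$\ga\bar\ga^{-1}$, $\ga\in\Ga$.

\begin{lemma}\label{armstrong}
$\pi_1(S)\cong\Ga/N$.
\end{lemma}

\begin{proof}
The group $\tilde\Ga$ acts properly discontinuously on the simply connected
manifold $\HH\times\HH$. By Armstrong's theorem (\cite{armstrong}), $\pi_1(S)$
is the quotient of $\tilde\Ga$ by the subgroup generated by the elements which
have a fixed point.

Let $\tau\neq1$ be such an element. By lemma \ref{fixed}, $\Fix(\tau)$ and the
diagonal are connected components of the preimage of the smooth curve $D$.
Since $D$ is connected (lemma \ref{numbers}), some $\ga\in\Ga$ carries the
diagonal onto $\Fix(\tau)$. Then $\tau\cdot\ga s\ga^{-1}$ lies in $\Ga$ and has
a fixed point, so $\tau=\ga s\ga^{-1}$.

Thus $\pi_1(S)$ is the quotient of $\Ga\rtimes\langle s\rangle$ by the normal
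closure of $s$. By \eqref{swap} this quotient is $\Ga/N$.
\end{proof}

\begin{proof}[Proof of theorem \ref{pi1}]
Suppose that $N$ is trivial. Then $\bar\ga=\ga$ for all $\ga\in\Ga$, so the
hyperbolic distance between $z$ and $w$ is a $\Ga$-invariant function on
$\HH\times\HH$. This function is continuous and unbounded, which contradicts
the compactness of $X$. Hence $N\neq1$, and $\Ga/N$ is finite by theorem
\ref{nst}.

To construct $\Phi$ we give three homomorphisms on $\sE^+$ which are trivial
on $R^\times$ and take the same value on $x$ and on $\bar x$. By lemma
\ref{armstrong} they factor through $\pi_1(S)$.

a) Set $\varphi_2(x):=r_2(x)\,r_2(\bar x)\in\FF_4^\times\cong\ZZ/3$. This is
trivial on $R^\times$ because $r_2(R)=\FF_2$.

b) Let $V$ be the Klein four group in
$\PSL_2(\FF_3)\cong\mathfrak A_4$, and let $\varphi_3(x)$ be the class of
$r_3(x)$ in
$$\PGL_2(\FF_3)/V\cong\mathfrak S_4/V\cong\mathfrak S_3 .$$
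The matrix $r_3(i)$ has determinant $1$ and square $-1$, so its class lies in
$V$. By lemma \ref{order} i) we get $\varphi_3(\bar x)=\varphi_3(x)$.

c) Let $\varphi_{11}(x)$ be the class of $r_{11}(x)$ in $\PGL_2(\FF_{11})$. It
lies in $B$, because $\det r_{11}(x)$ is a square by remark \ref{field} iii).
Again $\varphi_{11}(\bar x)=\varphi_{11}(x)$ by lemma \ref{order} i).

Let $\Phi:=(\varphi_2,\varphi_3,\varphi_{11})$. By lemma \ref{order} ii), the
image of $\sE^1$ is the subgroup $\ZZ/3\times\mathfrak A_3\times B$ of index
two. By lemma \ref{index} there is an $x\in\sE^+$ of norm $\eps$. For this
element $\det r_3(x)=-1$, so $\varphi_3(x)$ is an odd permutation. Hence $\Phi$
is surjective.
\end{proof}

Theorem \ref{main} now follows from proposition \ref{X} and theorems \ref{S}
and \ref{pi1}.

The normal subgroup theorem gives no bound for the index of $N$. Serre's
conjecture on the congruence subgroup problem suggests that the finite
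quotients of $\Ga$ all come from congruences, and this leads us to expect the
following.

\begin{conj}\label{conj}
The homomorphism $\Phi$ is an isomorphism.
\end{conj}

\section{The bicanonical map of the quotient}

Mendes Lopes and Pardini proved the following in \cite{mlp}: if the
bicanonical map of a minimal surface of general type with $p_g=0$ and $K^2=7$
is not birational, then the surface has a fibration over $\PP^1$ with five
double fibres. This is what happens for Inoue's surfaces. It cannot happen for
$S$, nor for any surface with the same invariants and the same fundamental
group.

\begin{cor}
Let $S'$ be a minimal surface of general type which is homotopy equivalent to
$S$, for instance $S$ itself. Then the bicanonical map of $S'$ is a birational
morphism onto a surface of degree $28$ in $\PP^7$.
\end{cor}

\begin{proof}
We have $q(S')=0$ and $e(S')=5$. Noether's formula gives
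$K_{S'}^2=12\chi(\hol_{S'})-5$, and the inequality $K_{S'}^2\leq3e(S')$ then
forces $p_g(S')=0$ and $K_{S'}^2=7$. So $h^0(2K_{S'})=8$, and $|2K_{S'}|$ is
base point free by Reider's theorem (\cite{reider}), as $K_{S'}^2\geq5$.

A fibration over $\PP^1$ with five double fibres would give a surjection of
$\pi_1(S')$ onto the infinite Fuchsian group
$$\langle c_1,\dots,c_5\mid c_1^2=\dots=c_5^2=c_1\cdots c_5=1\rangle ,$$
contrary to theorem \ref{pi1}. Hence the bicanonical morphism is birational,
and its image has degree $4K_{S'}^2=28$.
\end{proof}

\begin{thebibliography}{BCGP12}

\bibitem[Arm68]{armstrong}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a
discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968),
299--301.

\bibitem[BC12]{bcinoue}
I.~Bauer, F.~Catanese, \emph{Inoue type manifolds and Inoue surfaces: a
connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$}, in:
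Geometry and arithmetic, EMS Ser. Congr. Rep. (2012), 23--56.

\bibitem[BCGP12]{bcgp}
I.~Bauer, F.~Catanese, F.~Grunewald, R.~Pignatelli, \emph{Quotients of products
of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J.
Math. \textbf{134} (2012), 993--1049.

\bibitem[BCP11]{survey}
I.~Bauer, F.~Catanese, R.~Pignatelli, \emph{Surfaces of general type with
geometric genus zero: a survey}, in: Complex and differential geometry,
Springer Proc. Math. \textbf{8} (2011), 1--48; arXiv:1004.2583.

\bibitem[BR26]{br}
L.~Borisov, C.~Rito, \emph{A fake quadric with finite fundamental group},
arXiv:2612.40986.

\bibitem[Che13]{chen}
Y.~Chen, \emph{A new family of surfaces of general type with $K^2=7$ and
$p_g=0$}, Math. Z. \textbf{275} (2013), 1275--1286.

\bibitem[CS21]{chenshin}
Y.~Chen, Y.~Shin, \emph{A two-dimensional family of surfaces of general type
with $p_g=0$ and $K^2=7$}, Adv. Math. \textbf{379} (2021), 107551.

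\bibitem[D\v{z}a14]{dzambic}
A.~D\v{z}ambi\'c, \emph{Fake quadrics from irreducible lattices acting on the
product of upper half planes}, Math. Ann. \textbf{360} (2014), 23--51.

\bibitem[DR14]{dr}
A.~D\v{z}ambi\'c, X.~Roulleau, \emph{Involutions of second kind on Shimura
surfaces and surfaces of general type with $q=p_g=0$}, arXiv:1404.3074.

\bibitem[Gee88]{vdg}
G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[Gra02]{granath}
H.~Granath, \emph{On quaternionic Shimura surfaces}, thesis, Chalmers
University of Technology, 2002; see also arXiv:math/0211290.

\bibitem[Ino94]{inoue}
M.~Inoue, \emph{Some new surfaces of general type}, Tokyo J. Math. \textbf{17}
(1994), 295--319.

\bibitem[Mar91]{margulis}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer,
1991.

\bibitem[MP03]{mlp}
M.~Mendes Lopes, R.~Pardini, \emph{The bicanonical map of surfaces with $p_g=0$
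and $K^2\geq7$, II}, Bull. London Math. Soc. \textbf{35} (2003), 337--343.

\bibitem[Rei88]{reider}
I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic
surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem[Sha78]{shavel}
I.~H. Shavel, \emph{A class of algebraic surfaces of general type constructed
from quaternion algebras}, Pacific J. Math. \textbf{76} (1978), 221--245.

\bibitem[Shi65]{shimizu}
H.~Shimizu, \emph{On zeta functions of quaternion algebras}, Ann. of Math.
\textbf{81} (1965), 166--193.

\bibitem[Sza26]{szabo}
Z.~Szab\'o, \emph{Three minimal surfaces with $p_g=0$ and
$(K^2,|\pi_1|)=(8,875)$, $(6,1)$, $(5,1)$}, arXiv:2612.39521.

\bibitem[Vig80]{vigneras}
M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture
Notes in Math. \textbf{800}, Springer, 1980.

\bibitem[Yau77]{yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic
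geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
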